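\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathcal{E}}
\def\Z{\mathcal{Z}}

\begin{document}
\title{A finite causal vertex for Lorentzian spin foam models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the causal Barrett-Crane amplitude of Livine and Oriti to all spins of the Lorentzian EPRL model. We show that the recent extension by Toller matrices diverges, and we construct one that is finite. We prove that at large spins it gives a single exponential of the Regge action on causally compatible Lorentzian 4-simplices. On all other coherent data with non-degenerate tetrahedra, including Euclidean and vector geometries, it decays faster than any power.
\end{abstract}

\section{Introduction}

Spin foam models replace the gravitational sum over metrics, weighted by $e^{iS}$, with a sum over 2-complexes labelled by representations of the Lorentz group. Such a sum can define more than one kind of amplitude, as the relativistic particle shows. With constraint $\mathcal H=p^2+m^2$ and proper time $T$,
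\be
\int_{-\infty}^{\infty}dT\,e^{-iT\mathcal H}=2\pi\delta(\mathcal H),\qquad
\int_0^\infty dT\,e^{-iT\mathcal H}=\frac{-i}{\mathcal H-i0}.
\ee
The first operator imposes the constraint and ignores the order of its arguments. The second is the Feynman propagator, and gravity admits the same choice \cite{Teit}. Livine and Oriti \cite{LO} found the analogue of $T\to-T$ in the Barrett-Crane model \cite{BC}. They split the kernel of each triangle as
\be
\frac{\sin\rho\beta}{\rho\sinh\beta}=K^++K^-,\qquad K^\pm=\pm\frac{e^{\pm i\rho\beta}}{2i\rho\sinh\beta}
\label{LO}
\ee
(our $\rho$ is half of theirs). They then kept the term of sign $\alpha_a\alpha_b$, where $\alpha_a=\pm1$ orients the tetrahedron $a$ in time. Christensen proved that this vertex is finite \cite{Chr}.

The Barrett-Crane vertex is dominated by degenerate configurations \cite{BCE,FL}, and attention has moved to the EPRL model \cite{EPRL}. Its vertex is finite \cite{EP}. Stationary phase gives it two terms $e^{\pm iS_{\rm Regge}}$ for a Lorentzian 4-simplex, and terms of the same order for Euclidean and vector geometries \cite{Bar}. The Hessian is non-degenerate at geometric critical points \cite{KS}, but possible contributions from infinity are listed as an open gap in \cite{KKS,KS}.

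There are three main proposals for keeping one exponential. Engle's proper vertex uses projectors that depend on the whole 4-simplex. Its asymptotics was derived for data without degenerate critical points \cite{EVZ}. Bianchi and Martin-Dussaud insert a step function on each triangle \cite{BMD}. Most recently, Bianchi, Chen and Gamonal \cite{BCG1,BCG2} generalised (\ref{LO}) to all spins using Toller matrices (see also \cite{Bel}). They obtained one exponential by a saddle point argument, and left open both finiteness and the case of Euclidean and vector geometries.

Three questions therefore remain. Is the Toller vertex finite? If not, does the EPRL kernel have another exact splitting which reduces to (\ref{LO}) and gives a finite vertex? Can causality remove the non-Lorentzian sectors as well as the second exponential? We answer the first in the negative in section 3, and the other two in the affirmative in section 4. The main tool is a bound on the kernel, valid on the whole Lorentz group, which we derive in section 2.

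\section{The geometry of the Lorentzian vertex and its ${\bf Z}_2$ symmetry}

Give the tetrahedra $a=1,\dots,5$ frames $g_a\in SL(2,\mathbb C)$, with $g_1=1$. Their normals are the points $x_a\in H^3=SL(2,\mathbb C)/SU(2)$, at distances $\beta_{ab}$. The Haar measure is the volume of $H^3$ times the normalised measure of $SU(2)$. For $a<b$ and $\beta=\beta_{ab}$ write
\be
g=g_b^{-1}g_a=u'\,{\rm diag}(e^{-\beta/2},e^{\beta/2})\,u=U\,e^{-\beta\,e_{ab}\cdot\sigma/2},\qquad U=u'u,
\label{cartan}
\ee
with $u,u'\in SU(2)$. The unit vector $e_{ab}$ points from $x_a$ to $x_b$ in the frame $g_a$. Moreover $e_{ba}=-R(U)e_{ab}$, where $R(U)$ is the rotation defined by $U$.

A kernel of spin $j$ is a matrix $K(g)=D^j(u')\,{\rm diag}(k_m(\beta))\,D^j(u)$, with $m=-j,\dots,j$. Ten kernels define a vertex amplitude, linear in the boundary state:
\be
A=\int\prod_{a=2}^5dg_a\prod_{a<b}\langle\psi_{ba}|K_{ab}(g_b^{-1}g_a)|\psi_{ab}\rangle .
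\label{vertex}
\ee
To estimate it we use Christensen's argument \cite{Chr}. For functions $f_{ab}=f_{ba}\ge0$ of the distance,
\be
\int\prod_{a=2}^5dx_a\prod_{a<b}f_{ab}(\beta_{ab})\le\prod_{a<b}\|f_{ab}\|_{L^{5/2}(H^3)} .
\label{holder}
\ee
Indeed, the integrand equals $\prod_a(\prod_{b\ne a}f_{ab}^{5/2})^{1/5}$. After H\"older's inequality, each of the five integrals factorises. The same proof works in $\mathbb R^3$.

\paragraph{The proper time of a triangle.}
The EPRL kernel $D$ is the lowest spin block of the unitary representation $(\rho,j)$, with $\rho=\gamma j$ and $\gamma>0$. Its reduced elements are \cite{Spe,BCG1}
\[
d_m=e^{-(j-m+1-i\rho)\beta}\,{}_2F_1(j-m+1,\,j+1-i\rho;\,2j+2;\,1-e^{-2\beta}).
\]
The sign of $m$ is opposite to that in \cite{BCG1} because of our convention (\ref{cartan}). We allow any $\rho>0$, so that $j=0$ gives the Barrett-Crane kernel. In Euler's integral for ${}_2F_1$, set the integration variable equal to $(e^\beta-e^B)/(2\sinh\beta)$. This gives
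\be
d_m=\frac{2j+1}{2\sinh\beta}\int_{-\beta}^{\beta}dB\,e^{i\rho B}f_m(B),\qquad f_m=\binom{2j}{j+m}p^{j+m}q^{j-m},
\label{time}
\ee
where $p=\sinh\frac{\beta+B}2/\sinh\beta$ and $q=\sinh\frac{\beta-B}2/\sinh\beta$. These satisfy
\be
p+q=\frac{\cosh(B/2)}{\cosh(\beta/2)}\le1,\qquad 1-(p+q)^2=4pq\sinh^2\frac\beta2 ,
\label{pq}
\ee
so $0\le f_m\le1$. We set $f_m=0$ for $|B|\ge\beta$. The variable $B$ plays the role of $T$, and the ${\bf Z}_2$ symmetry to be broken is $f_m(-B)=f_{-m}(B)$.

\paragraph{A global bound.}
Coherent boundary states \cite{LS} are labelled by unit spinors $\xi_{ab}$, with normals $n_{ab}=\langle\xi_{ab}|\sigma|\xi_{ab}\rangle$. For $a<b$ we take $\psi_{ab}=\xi^{\otimes2j}$ and $\psi_{ba}=\xi'^{\otimes2j}$. Here $\xi=\xi_{ab}$, and $\xi'=J\xi_{ba}$ is the conjugate spinor, whose normal is $-n_{ba}$.

Let $\vartheta$ be the angle between $n_{ab}$ and $e_{ab}$, and $\vartheta'$ the angle between $n_{ba}$ and $e_{ba}$. Put $z_\pm=\langle\xi'|u'|\pm\rangle\langle\pm|u|\xi\rangle$, where $|\pm\rangle$ is the standard basis of $\mathbb C^2$. The coherent matrix element of $D$ is (\ref{time}) with $f_m$ replaced by
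\be
F=\sum_{k=0}^{2j}\binom{2j}{k}^2(pz_+)^{2j-k}(qz_-)^k
=\int_0^{2\pi}\frac{d\chi}{2\pi}\left(pz_++qz_-+2\sqrt{pqz_+z_-}\cos\chi\right)^{2j}.
\label{F}
\ee
We compare $|F|$ with the continuous function
\be
E_{ab}=\tfrac14|R(U)n_{ab}+n_{ba}|^2+\tanh^2\tfrac\beta2\,(\sin^2\vartheta+\sin^2\vartheta'),
\ee
whose first term equals $1-|z_++z_-|^2$.

Introduce the plane vectors
\[
v=(\sqrt p,\sqrt q),\qquad \zeta=(\sqrt{|z_+|},\sqrt{|z_-|}),\qquad h=(\cos\tfrac\vartheta2,\sin\tfrac\vartheta2),
\]
and define $h'$ like $h$, using $\vartheta'$. Their components satisfy $\zeta_\pm^2=h_\pm h'_\pm$, and all four lie in the unit disc. Let $\varphi$ be the relative phase of $z_+$ and $z_-$, and let $\nu=1-|\cos(\varphi/2)|$. The modulus of the last integrand in (\ref{F}) is largest at $\cos\chi=\pm1$. Hence
\[
|F|\le w^{2j},\qquad w=(v\cdot\zeta)^2-2v_+v_-\zeta_+\zeta_-\,\nu .
\]
Write $w=1-\delta^2$ with $\delta\geq0$. Each of $|v|^2$, $|\zeta|^2=h\cdot h'$ and $v\cdot\zeta$ is at least $w$. Therefore $|v-\zeta|$ and $|h-h'|$ are at most $\sqrt2\,\delta$. Since $\zeta_\pm$ lies between $h_\pm$ and $h'_\pm$, we get
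\be
|v-h|\le2\sqrt2\,\delta,\qquad |v-h'|\le2\sqrt2\,\delta .
\label{vh}
\ee

The product of the two components is a 1-Lipschitz function on the unit disc, so $\sin\vartheta\le2v_+v_-+4\sqrt2\,\delta$. By (\ref{pq}), $2v_+v_-\sinh(\beta/2)\le\sqrt2\,\delta$. Thus $\tanh(\beta/2)\sin\vartheta\le5\sqrt2\,\delta$, and the same holds for $\vartheta'$. Next,
\[
(\zeta_+\zeta_-)^2\nu\le2v_+v_-\zeta_+\zeta_-\,\nu+(\zeta_+\zeta_--v_+v_-)^2\le3\delta^2 .
\]
Using $\sin^2(\varphi/2)\le2\nu$, it follows that
\[
1-|z_++z_-|^2=1-|\zeta|^4+4(\zeta_+\zeta_-)^2\sin^2\tfrac\varphi2\le26\,\delta^2 .
\]
Adding the three estimates gives $E_{ab}\le126\,\delta^2$. So, for all $j$, $g$ and $B$,
\be
|F|\le e^{-jE_{ab}/63},\qquad |F|\le(p+q)^{2j}.
\label{bound}
\ee

The same inequalities tie the sign of $B$ to the geometry. If $B\le\beta/2$, then $p\le3/4$ by convexity of $\sinh$. If also $\vartheta\le\pi/6$, then (\ref{vh}) gives $2\sqrt2\,\delta\ge\cos\frac\pi{12}-\frac{\sqrt3}2$, so $\delta^2>10^{-3}$. Together with the mirror argument this yields
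\be
|F|\le e^{-j/500}\quad\text{if }\ \vartheta\le\tfrac\pi6,\ B\le\tfrac\beta2,\quad\text{or if }\ \vartheta\ge\tfrac{5\pi}6,\ B\ge-\tfrac\beta2 .
\label{sign}
\ee

\paragraph{Where the integrand is concentrated.}
We call boundary data \emph{non-degenerate} if at each tetrahedron the spins are positive with integer sum, $\sum_bj_{ab}n_{ab}=0$, and any three of the four normals are linearly independent. Fix such data. Let $\E=\sum_{a<b}j_{ab}E_{ab}$, and let $\Z$ be the zero set of $\E$. From now on $c$ and $C$ denote positive constants that may depend on these data and on $\gamma$, but not on the $g_a$ or on the scale $\lambda$ introduced below.

First, $\E$ stays away from zero at infinity. Let $\omega>0$ be the smallest angle between the lines spanned by two normals of one tetrahedron. Suppose some $\beta_{ab}\ge L$, and take a triangle of normals containing that side. Its sides $l_1\ge l_2\ge l_3$ satisfy $l_1\ge L$ and $l_2\ge L/2$. By the hyperbolic cosine law, the angle $\phi$ opposite $l_3$ obeys
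\[
\sin^2\frac\phi2\le\frac{\cosh l_3-1}{2\sinh l_1\sinh l_2}\le\frac1{2\sinh L}.
\]
Fix $L$ so large that $\phi\le\omega/2$. At that vertex, one of the two sides then makes an angle at least $\omega/4$ with the line of the corresponding normal. Hence
\be
\E\ge\tfrac12\tanh^2(L/4)\sin^2(\omega/4)\qquad\text{if }\max\beta_{ab}\ge L .
\label{tail}
\ee
So $\Z$ is compact, and $\E\ge c$ outside any fixed neighbourhood of it.

Second, for $\max\beta_{ab}\le L$ the data fix the distances up to an error controlled by $\E$. This is a quantitative form of the cosine law used in \cite{DS}. Each $g_b^{-1}g_a$ lies within $C\sqrt\E$ of an element $\hat U\exp(\pm\beta_{ab}\,n_{ab}\cdot\sigma/2)$ with $R(\hat U)n_{ab}=-n_{ba}$. If $G_a\in SO(3,\mathbb C)$ represents $g_a$, we therefore have $G_an_{ab}=-G_bn_{ba}+O(\sqrt\E)$. For a third index $c$, this gives
\[
n_{bc}\cdot G_b^{-1}G_an_{ac}=n_{ca}\cdot n_{cb}+O(\sqrt\E).
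\]
Up to the same error, $G_b^{-1}G_a$ is a rotation about $n_{ab}$ by an angle $\pm i\beta_{ab}$, followed by $R(\hat U)$. Splitting $n_{ac}$ along and across $n_{ab}$, we find that for some real $\phi$
\[
\cos(\phi+i\beta_{ab})=Q_{abc}+O(\sqrt\E),\qquad
Q_{abc}=\frac{n_{ca}\cdot n_{cb}+(n_{ab}\cdot n_{ac})(n_{ba}\cdot n_{bc})}{|n_{ab}\times n_{ac}|\,|n_{ba}\times n_{bc}|}.
\]
The identity $|\cos z-1|+|\cos z+1|=2\cosh({\rm Im}\,z)$ now gives
\be
\cosh\beta_{ab}=\max(1,|Q_{abc}|)+O(\sqrt\E).
\label{rigid}
\ee

In particular the $\beta_{ab}$ are constant on $\Z$. This leaves three cases, which reproduce the classification of \cite{Bar}.

(i) $\Z$ is empty. Then $\E\ge c$ everywhere.

(ii) $\Z$ is non-empty and all $\beta_{ab}$ vanish on it. These are the vector geometries, and they include the Euclidean 4-simplices. All $|Q_{abc}|\le1$, so (\ref{tail}) and (\ref{rigid}) give, everywhere,
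\be
\E\ge c\min(1,\beta_{ab}^4).
\label{quartic}
\ee

(iii) Some $\beta_{ab}$ is positive on $\Z$. Then all are, since $x_a=x_b\ne x_c$ would force $n_{ca}=\pm n_{cb}$. So on $\Z$ we have $e_{ab}=\kappa_{ab}n_{ab}$, with signs $\kappa_{ab}=\kappa_{ba}$.

In case (iii) any four $x_a$ are linearly independent in Minkowski space. Up to scale they obey a single relation $\sum_as_aV_ax_a=0$, with $V_a>0$ and $s_a=\pm1$. They are thus the normals of a Lorentzian 4-simplex, whose tetrahedra have volumes $V_a$ and time orientations $s_a$. Projecting the relation orthogonally to $x_a$ gives $\sum_bs_bV_b\sinh\beta_{ab}\,\kappa_{ab}n_{ab}=0$, which must be proportional to the closure relation. Symmetry in $a,b$ then implies, for a suitable scale of the $V_a$,
\be
\kappa_{ab}=\mu\,s_as_b,\qquad j_{ab}=V_aV_b\sinh\beta_{ab},\qquad\mu=\pm1 .
\label{orient}
\ee
The spins are thus proportional to the areas. This is the analogue of the orientation condition of \cite{LO}. Conversely, any Lorentzian 4-simplex with spacelike tetrahedra and areas proportional to the spins gives data of this kind, with $n_{ab}=\pm s_as_be_{ab}$.

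The distances determine the products $s_as_b$. Given $\mu$, the vectors $e_{1b}$ and distances $\beta_{1b}$ determine $x_b$, and the vectors $e_{ba}$ then determine $g_b$ up to sign. The map $g_a\to(g_a^\dagger)^{-1}$ preserves $\E$ and each $U$, and reverses $\mu$. So $\Z=\Z_+\cup\Z_-$, with 16 points for each value of $\mu$.

Near $\Z$, the vectors $e_{ab}$ differ from their values on $\Z$ by $O(\sqrt\E)$. By (\ref{rigid}) so do the distances. The same reconstruction then shows that
\be
\E\ge c\;{\rm dist}(\{g_a\},\Z)^2\qquad\text{near }\Z .
\label{quadratic}
\ee

\section{Implementing causality: the Toller amplitude and its divergence}

The vertex of \cite{BCG1} is (\ref{vertex}) with Toller kernels $T^{\epsilon_{ab}}$, where $\epsilon_{ab}=\alpha_a\alpha_b$. Their reduced elements $t^\pm_m$ are the unique meromorphic functions of $\rho$ with three properties \cite{Ruhl,BCG2}. They add up to $d_m$, they have at most simple poles at $i\rho=-j,\dots,j$ and no others, and they decay rapidly in the upper and lower half-plane respectively.

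For $|B|<\beta$ expand $f_m=\sum_{k=-j}^jf_{mk}(\beta)e^{kB}$. The two endpoint terms of (\ref{time}) have these three properties, so
\be
t^\pm_m=\pm\frac{2j+1}{2\sinh\beta}\sum_{k=-j}^jf_{mk}(\beta)\,\frac{e^{\pm(i\rho+k)\beta}}{i\rho+k}.
\label{toller}
\ee
At large $\beta$ we have $f_{mk}=O(e^{-j\beta})$, and hence $T^\pm=O(e^{-\beta})$. As $\beta\to0$, the exponential polynomial $f_m\sinh^{2j}\beta$ tends to $(-1)^{j-m}\binom{2j}{j+m}\sinh^{2j}(B/2)$. Using $\sum_{k=0}^N(-1)^k\binom Nk/(x+k)=N!/\prod_{k=0}^N(x+k)$, we obtain
\be
t^\pm_m=\pm\frac{b_j}{\beta^{2j+1}}\left[(-1)^{j+m}\binom{2j}{j+m}+O(\beta)\right],\qquad
b_j=\frac{(2j+1)!}{2^{2j+1}\prod_{k=-j}^j(i\rho+k)} .
\label{pole}
\ee
The simple pole of (\ref{LO}) has become a pole of order $2j+1$.

Let $M(e)$ be the invertible matrix with eigenvalue $(-1)^{j+m}\binom{2j}{j+m}$ on the state of spin $m$ along $e$. Set $g_a=\exp(\ell\,y_a\cdot\sigma/2)\,u_a$, with $u_a\in SU(2)$, $y_1=0$, $u_1=1$, and write $y_{ab}=y_b-y_a$. As $\ell\to0$,
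\be
T^\pm(g_b^{-1}g_a)=\pm\frac{b_j}{(\ell|y_{ab}|)^{2j+1}}\left[D^j(u_b)^{-1}M(\hat y_{ab})D^j(u_a)+O(\ell)\right],
\label{scaling}
\ee
uniformly on compact sets of distinct $y_a$.

Take any spins $j_{ab}\ge\frac12$ and any non-zero vectors $\psi_{ab}$. Since $D^j$ is irreducible, each matrix element of the leading term in (\ref{scaling}) is a non-zero analytic function of the $u_a$. So is the product of all ten. The integrand therefore has modulus at least $c\,\ell^{-\sum(2j_{ab}+1)}\ge c\,\ell^{-20}$ on a set of volume at least $c\,\ell^{12}$, for every small $\ell$. We conclude:

\medskip\noindent\emph{For all spins $j_{ab}\ge\frac12$, all signs $\epsilon_{ab}$ and all magnetic or coherent boundary states, the integral defining the Toller vertex is not absolutely convergent.}
\medskip

One might hope that the $SU(2)$ averages, or oscillations, cancel the singularity. In general they do not. Take all spins equal to $j\ge\frac12$, and consider the circuit $1\,2\,3\,4\,5\,1\,3\,5\,2\,4\,1$, which uses each link once. At each node, pair the links with the invariant bilinear form in the way the circuit passes through. This defines a gauge invariant state.

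Transposing a kernel with respect to that form sends $K(g)$ to $K(g^{-1})$. So, up to a sign, the integrand is the trace of the ten kernels along the circuit, and it is independent of the $u_a$. Its leading term is
\[
\pm\, b_j^{10}\,\ell^{-20j-10}\,P(y)\prod_{a<b}|y_{ab}|^{-2j-1},\qquad P={\rm tr}\prod M(\hat y_{ab}).
\]
The function $P$ is rotation invariant. It is also even, because $M(-e)=(-1)^{2j}M(e)$, so it depends only on the distances $|y_{ab}|$. For collinear points $P=\pm\sum_k\binom{2j}k^{10}\ne0$. By continuity $P$ is non-zero on an open set.

Now insert the Lorentz invariant regulator $\prod_{a<b}e^{-\ell r_{ab}/\beta_{ab}}$, with constants $r_{ab}>0$. Each regulated kernel has $L^{5/2}$ norm $O(\ell^{1/5-2j})$, while its restriction to $\beta\ge1$ has norm $O(1)$. By (\ref{holder}), the region where some $\beta_{1a}\ge1$ contributes $o(\ell^{2-20j})$.

In the remaining region $\beta_{ab}$ is comparable to $\ell|y_{ab}|$. The rescaled integrand is then dominated by $C\prod|y_{ab}|^{-2j-1}e^{-c/|y_{ab}|}$, which is integrable by the flat version of (\ref{holder}). Hence the regulated amplitude is
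\be
A_\ell=\pm\, b_j^{10}\,\ell^{2-20j}\,[I(r)+o(1)],\qquad
I(r)=\int d^{12}y\,P(y)\prod_{a<b}\frac{e^{-r_{ab}/|y_{ab}|}}{|y_{ab}|^{2j+1}} .
\ee
Since $P$ is a function of the distances, $I$ is the Laplace transform of a non-zero measure in the ten variables $1/|y_{ab}|$. It is therefore analytic and not identically zero, so it vanishes only on a set of measure zero. We conclude:

\medskip\noindent\emph{For every $j\ge\frac12$ there is a gauge invariant state on which the regulated Toller vertex diverges as $\ell^{2-20j}$, for all signs $\epsilon_{ab}$ and almost every choice of the $r_{ab}$.}

\section{Implementing causality: a finite causal amplitude}

The divergence comes from continuing $f_m$ beyond the interval $|B|<\beta$, on which it is bounded by one. We therefore cut the integral (\ref{time}) at a real point $B=\tau_j$, and define kernels $D^\pm$ by
\be
d^\pm_m=\frac{2j+1}{2\sinh\beta}\int dB\left[\theta\big(\pm(B-\tau_j)\big)\pm\frac{\delta(B-\tau_j)}{i\rho}\right]e^{i\rho B}f_m(B),
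\qquad\tau_j=\frac{j}{(1+j)^{9/8}} .
\label{new}
\ee
Equivalently, as a Fourier integral,
\be
D^\pm=\int\frac{d\tilde\rho}{2\pi i}\;\frac{\pm1}{\tilde\rho-\rho\mp i0}\;\frac{\tilde\rho}{\rho}\,e^{-i(\tilde\rho-\rho)\tau_j}\,D^{(\tilde\rho,j)} .
\label{feyn}
\ee

The use of a step function is due to \cite{BMD}, and Feynman formulae with contact terms are due to \cite{BCG1}. We change two things. The weight in (\ref{feyn}) is linear in $\tilde\rho$, whereas the Toller weight $\prod_k(i\tilde\rho+k)/(i\rho+k)$ has degree $2j+1$. Also, the cut is displaced by $\tau_j$, which tends to zero but more slowly than the width $j^{-1/4}$ allowed by (\ref{quartic}). Cutting away degenerate configurations was suggested for the Barrett-Crane vertex in \cite{FL}. Here nothing is discarded from $D$, since the region $\beta<\tau_j$ is assigned to $D^-$.

The \emph{causal amplitude} $A^\alpha$ is (\ref{vertex}) with $K_{ab}=D^{\alpha_a\alpha_b}$. Vertices are glued as in \cite{LO}, each internal tetrahedron being outgoing for one 4-simplex and incoming for the other. For large spins, we fix non-degenerate coherent data and replace $j_{ab}$ by $\lambda j_{ab}$, with $\lambda$ a large integer and $\rho_{ab}=\gamma\lambda j_{ab}$. The amplitude has the following properties.

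\begin{enumerate}
\item[1)] The splitting is exact: $D^++D^-=D$. The sum over all $2^{10}$ assignments of signs is the EPRL vertex.

\item[2)] At $j=0$ one has $D^\pm=K^\pm$, so $A^\alpha$ is the vertex of Livine and Oriti.

\item[3)] The integral converges absolutely for all $j_{ab}\ge0$, all $\rho_{ab}>0$ and all signs. The amplitude of any finite triangulation with fixed representation labels is therefore finite.

\item[4)] For a Lorentzian 4-simplex with time orientations $s_a$, that is in case (iii),
\be
A^\alpha=\begin{cases}
\lambda^{-12}e^{i\lambda\Upsilon}\left[N_+\,e^{i\lambda S}+o(1)\right]&\text{if }\alpha_a\alpha_b=s_as_b\text{ for all }a<b,\\[2pt]
O(e^{-c\lambda})&\text{otherwise.}
\end{cases}
\label{main}
\ee
Here $S=\gamma\sum_{a<b}j_{ab}s_as_b\beta_{ab}$ is the Regge action, and $N_+\ne0$ is independent of $\lambda$. The phase $\Upsilon=2\sum_{a<b}j_{ab}\arg\langle J\xi_{ba}|U|\xi_{ab}\rangle$, evaluated on $\Z$, can be absorbed in the spinors.

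\item[5)] For all other non-degenerate data, including Euclidean 4-simplices and vector geometries, $A^\alpha=O(e^{-c\sqrt\lambda})$ for every $\alpha$.
\end{enumerate}

Property 1) is immediate from (\ref{new}). For 2), note that $\tau_0=0$ and $f_0=1$. The contact term then cancels the contribution of the endpoint $B=0$ and leaves (\ref{LO}). For 3), the inequality $0\le f_m\le1$ gives
\be
\|D^\pm(g)\|\le(2j+1)\,\frac{2\beta+1/\rho}{2\sinh\beta}.
\label{norm}
\ee
The right side lies in $L^{5/2}(H^3)$, so (\ref{holder}) applies. The intertwiner sums on a triangulation are finite. (If faces with $j=\rho=0$ are wanted, one omits their contact term, and 1) and 3) still hold.)

\paragraph{Suppression of the non-Lorentzian sectors.}
By (\ref{bound}), a coherent matrix element of $D^\pm$ or $D$ obeys (\ref{norm}) with an extra factor $e^{-jE_{ab}/63}$. With (\ref{holder}), the contribution of any region $\Omega$ to the vertex is therefore at most
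\be
C\lambda^{10}\exp\Big(-\frac\lambda{63}\inf_\Omega\E\Big).
\label{region}
\ee
This proves 5) in case (i).

For case (ii), observe that two of the five $\alpha_a$ must agree. So every causal amplitude contains at least one kernel $D^+$, and this kernel vanishes for $\beta_{ab}<\tau_{\lambda j_{ab}}$. On the support of the integrand, (\ref{quartic}) then gives $\E\ge c\,\tau_{\lambda j_{ab}}^4\ge c\lambda^{-1/2}$. By (\ref{region}), this completes the proof of 5).

Up to terms $O(e^{-c\sqrt\lambda})$, the whole EPRL contribution of a vector geometry thus sits in the term with ten minus signs. No orientation of the tetrahedra produces that term.

\paragraph{Selection of the orientation.}
In case (iii), (\ref{region}) restricts the integral to small fixed neighbourhoods of the 32 points of $\Z$, with error $O(e^{-c\lambda})$. In these neighbourhoods $\vartheta\le\pi/6$ if $\kappa_{ab}=1$, and $\vartheta\ge5\pi/6$ if $\kappa_{ab}=-1$. For large $\lambda$ we also have $\tau_{\lambda j_{ab}}<\beta_{ab}/2$.

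By (\ref{sign}), only the range $\beta/2\le\kappa_{ab}B\le\beta$ matters, up to exponentially small terms. This range belongs entirely to $D^{\kappa_{ab}}$, so the other kernel is exponentially small. By (\ref{orient}), $\Z_\mu$ can then contribute only if $\alpha_a\alpha_b=\mu s_as_b$ for all pairs. Multiplying this relation over three pairs $ab$, $bc$, $ca$ gives $\mu=1$. This proves the second line of (\ref{main}), and leaves only $\Z_+$ for the first.

\paragraph{The Regge term.}
It remains to evaluate the contribution of a point $g^0$ of $\Z_\mu$. Set $g_a=g_a^0\exp(X_a\cdot\sigma/\sqrt\lambda)$, with $X_a\in\mathbb C^3$ and $X_1=0$. Consider a triangle with $\kappa=1$, write $j$ for its scaled spin, and put $B=\beta-t/j$. The relevant part of its matrix element is
\[
W=\frac{2j+1}{2j\sinh\beta}\,e^{i\rho\beta}\int_0^{j\beta/2}dt\,e^{-i\gamma t}F .
\]
On this range $(p+q)^{2j}\le e^{-ct}$. The geometric mean of the two bounds (\ref{bound}) then gives
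\be
|W|\le C\,e^{-jE_{ab}/126}.
\label{W}
\ee

At fixed $X$, both $z_-$ and $1-|z_+|$ are $O(1/\lambda)$. So $2jz_-/z_+$ has a limit $Y$, and $|z_+|^{2j}$ has a non-zero limit. At fixed $t$ we also have $p^{2j}\to e^{-t\coth\beta}$ and $2jq\to t/\sinh\beta$. Since $\binom{2j}k\le(2j)^k/k!$, we may take the limit term by term in (\ref{F}):
\[
z_+^{-2j}F\to e^{-t\coth\beta}\sum_{k\ge0}\frac1{k!^2}\Big(\frac{tY}{\sinh\beta}\Big)^k .
\]
We integrate over $t$ by dominated convergence. The case $\kappa=-1$ follows by $B\to-B$. In both cases
\be
W=e^{i\kappa\rho\beta}z_\kappa^{2j}\left[\frac1\Delta\exp\Big(\frac{2jz_{-\kappa}}{z_\kappa\Delta}\Big)+o(1)\right],\qquad\Delta=\cosh\beta+i\kappa\gamma\sinh\beta .
\ee
The ten factors thus combine into $e^{\lambda\Sigma}/\prod\Delta_{ab}$, with the smooth function
\be
\Sigma=\sum_{a<b}j_{ab}\Big[i\gamma\kappa\beta+2\log z_\kappa+\frac{2z_{-\kappa}}{z_\kappa\Delta}\Big]_{ab},\qquad\Sigma(g^0)=i(\mu S+\Upsilon).
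\ee

We check that $\Sigma$ is stationary at $g^0$. Since $\langle\xi'|g|\xi\rangle=e^{-\beta/2}z_++e^{\beta/2}z_-$ and $z_{-\kappa}$ vanishes to second order, $\log z_\kappa-\kappa\beta/2$ agrees with $\log\langle\xi'|g|\xi\rangle$ to first order. At $g^0$ we have $g\xi\propto\xi'$ and $g^\dagger\xi'\propto\xi$. The first variation of this logarithm is therefore $(X_a\cdot n_{ab}+X_b\cdot n_{ba})/\sqrt\lambda$. Its sum with weights $j_{ab}$ vanishes by closure. As $|z_\kappa|=1$ to first order, the real and imaginary parts show separately that $\sum j\kappa\beta$ and $\sum j\log z_\kappa$ are stationary.

Hence $\lambda(\Sigma-\Sigma(g^0))\to-H(X)$ for a complex quadratic form $H$ in 24 real variables. By (\ref{W}) and (\ref{quadratic}), the rescaled integrand is bounded by $Ce^{-c|X|^2}$, uniformly in $\lambda$. Dominated convergence therefore applies, and the same bound shows that ${\rm Re}\,H$ is positive definite. The 16 points of $\Z_\mu$ contribute equally, because each $\sum_bj_{ab}$ is an integer. Their total is
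\be
\lambda^{-12}e^{i\lambda(\mu S+\Upsilon)}[N_\mu+o(1)],\qquad N_\mu=\frac{16}{\prod_{a<b}\Delta_{ab}}\int d^{24}X\,e^{-H(X)},
\ee
where $d^{24}X$ is normalised by the Haar measure. A Gaussian integral with ${\rm Re}\,H>0$ is non-zero, so the proof of 4) is complete.

\medskip
For the EPRL kernel $D$, the same argument keeps both $\Z_+$ and $\Z_-$. It gives
\[
A^{\rm EPRL}=\lambda^{-12}e^{i\lambda\Upsilon}\left[N_+e^{i\lambda S}+N_-e^{-i\lambda S}+o(1)\right].
\]
This is the formula of \cite{Bar}, with the non-degeneracy of the Hessian found in \cite{KS}. What (\ref{tail}) and (\ref{region}) add is that the region at infinity is exponentially small. This closes the gap noted in \cite{KKS,KS} for non-degenerate spacelike tetrahedra.

\section{Conclusions}

We wrote the EPRL kernel as an integral over a proper time and bounded its integrand on the whole Lorentz group. The Toller splitting continues this integrand beyond its natural range, and the resulting vertex diverges where the normals coincide. Cutting the proper time at a real point gives an exact splitting that contains the construction of Livine and Oriti and is finite for all spins. Among coherent states with non-degenerate tetrahedra, only Lorentzian 4-simplices with the prescribed causal structure survive at large spins. Each carries one exponential of the Regge action, with the same coefficient as in the EPRL model.

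The results have limits. We have not excluded a definition of the Toller vertex by subtracting its divergences. For $j>0$ our kernels do not solve the Casimir equations, although by (\ref{toller}) they differ from $T^\pm$ only by $O(e^{-(j+1)\beta})$ at large $\beta$. The threshold is a choice: any $\tau_j\ge0$ with $\tau_0=0$ and $\tau_j\to0$ gives 1)--4), and the decay in 5) remains faster than any power if $j\tau_j^4/\log j\to\infty$. Finally, we make no claim about the large-$\rho$ limit at $j=0$, about the asymptotics for degenerate tetrahedra, or about the sums over spins and triangulations.

\begin{thebibliography}{99}
\bibitem{Teit} C Teitelboim, Phys. Rev. D 25 (1982) 3159.
\bibitem{LO} E R Livine and D Oriti, \emph{Causality in spin foam models for quantum gravity}, arXiv (February 2003); \emph{Implementing causality in the spin foam quantum geometry}, Nucl. Phys. B 663 (2003) 231.
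\bibitem{BC} J W Barrett and L Crane, Class. Quantum Grav. 17 (2000) 3101.
\bibitem{Chr} J D Christensen, \emph{Finiteness of Lorentzian 10j symbols and partition functions}, gr-qc/0512004.
\bibitem{BCE} J C Baez, J D Christensen and G Egan, \emph{Asymptotics of 10j symbols}, gr-qc/0208010.
\bibitem{FL} L Freidel and D Louapre, \emph{Asymptotics of 6j and 10j symbols}, hep-th/0209134.
\bibitem{EPRL} J Engle, E Livine, R Pereira and C Rovelli, Nucl. Phys. B 799 (2008) 136.
\bibitem{EP} J Engle and R Pereira, \emph{Regularization and finiteness of the Lorentzian LQG vertices}, arXiv:0805.4696.
\bibitem{Bar} J W Barrett, R J Dowdall, W J Fairbairn, F Hellmann and R Pereira, Class. Quantum Grav. 27 (2010) 165009.
\bibitem{KS} W Kami\'nski and H Sahlmann, \emph{The hessian in spin foam models}, arXiv:1906.05258.
\bibitem{KKS} W Kami\'nski, M Kisielowski and H Sahlmann, \emph{Asymptotic analysis of the EPRL model with timelike tetrahedra}, arXiv:1705.02862.
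\bibitem{EVZ} J Engle, \emph{A proposed proper EPRL vertex amplitude}, arXiv:1111.2865; J Engle, I Vilensky and A Zipfel, \emph{The Lorentzian proper vertex amplitude: Asymptotics}, arXiv:1505.06683.
\bibitem{BMD} E Bianchi and P Martin-Dussaud, \emph{Causal structure in spin-foams}, arXiv:2109.00986.
\bibitem{BCG1} E Bianchi, C Chen and M Gamonal, \emph{Causal spinfoam vertex for 4d Lorentzian quantum gravity}, arXiv:2601.23162.
\bibitem{BCG2} E Bianchi, C Chen and M Gamonal, \emph{Toller matrices and the Feynman $i\varepsilon$ in spinfoams}, arXiv:2604.24945.
\bibitem{Bel} C E Beltr\'an, \emph{Causal structure for generalized spinfoams}, arXiv:2603.22661.
\bibitem{Spe} S Speziale, J. Math. Phys. 58 (2017) 032501.
\bibitem{LS} E R Livine and S Speziale, Phys. Rev. D 76 (2007) 084028.
\bibitem{DS} P Don\`a and S Speziale, \emph{Asymptotics of lowest unitary SL(2,C) invariants on graphs}, arXiv:2007.09089.
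\bibitem{Ruhl} W R\"uhl, \emph{The Lorentz Group and Harmonic Analysis} (Benjamin, New York, 1970).
\end{thebibliography}

\end{document}
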